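# Optimal superhedges of finite variation: several assets, several maturities and Borel payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann and Stebegg proved duality and dual attainment for options $f(\int X\,dA)$ on one asset with two given marginals. They asked whether the optimal hedge can be chosen of finite variation. We show that it can, by an explicit formula. We also extend their theorem to every dimension and, for Asian options, to every nonnegative Borel $f$. For one asset and any finite number of marginals, without irreducibility, we construct optimal pathwise hedges of finite variation for $L^1$-Lipschitz path-dependent payoffs and for American options with Borel payoff.

## 1. Introduction and results

Let $X$ be the canonical process on $\Omega=D([0,T];\mathbb R^d)$, with its raw filtration. Marginals are probability measures with finite first moments, increasing in the convex order $\le_c$. Let $\mathcal M$ be the set of martingale laws with the prescribed marginals. A *strategy* is an adapted càdlàg process $H$ all of whose paths have finite variation. Its gain is defined pathwise, by integration by parts:
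$$H\bullet X=\int_{[0,T]}(X_T-X_t)\cdot dH_t,\qquad H_{0-}=0 .$$

An *averaging process* is a nonnegative, nondecreasing, adapted càdlàg process $A$ with $A_T=1$; we set $A_{0-}=0$. It is *interior* if $A_0=\Delta A_T=0$. It is *strictly interior* if also $A_s\equiv0$ for some $s>0$. For a Borel function $f:\mathbb R^d\to[0,\infty]$ and a set $\mathcal A$ of averaging processes, put
$$Y_t=\frac1{A_t}\int_{[0,t]}X\,dA\quad(A_t>0),\qquad S(f,\mathcal A)=\sup_{P\in\mathcal M}\sup_{A\in\mathcal A}E^P f(Y_T).$$

A *superhedge* consists of a static position and a strategy, which may react to $A$ without anticipation. For all $P$ and $A$, its terminal value must dominate the payoff almost surely and have expectation at most the price of the static position. Every superhedge costs at least $S$. So a superhedge of price $S$ establishes both strong duality and dual attainment.

### 1.1 Previous results

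The best result I know for these payoffs is due to Herrmann and Stebegg [HS, Theorem 3.9]. Let $d=1$, and let $X_0\sim\mu$ and $X_T\sim\nu$ with $(\mu,\nu)$ irreducible. Suppose that $\mathcal A$ contains a strictly interior process, or that it contains an interior process and $f$ is lower semicontinuous. Then $S(f,\mathcal A)$ equals
$$\tilde S(f)=\sup_{\theta\in\Theta}\theta(f),\qquad\Theta=\{\theta:\mu\le_c\theta\le_c\nu\},$$
and an optimal hedge exists when this is finite. Their hedge may have infinite variation and needs an extended integral. Attainment with finite variation is left open in [HS, Remark 3.11(ii)].

The other relevant results are the following.

- In continuous time, [DS, GTT, CKPS] prove duality for general payoffs under continuity or semicontinuity assumptions. They do not give optimizers of finite variation.
- In discrete time, dual attainment is known on the line [BNT, NST], for one period in $\mathbb R^d$ under additional hypotheses [DM], and for several assets with scalar marginals [CLS].
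- The static problem $\tilde S$ reappears in [LNST], for $d=1$ and upper semicontinuous payoffs.
- For American options with several maturities, [HN, ADOT] obtain duality by allowing enlarged filtrations.

### 1.2 Two marginals in any dimension

After restricting to the affine hull of $\operatorname{supp}\nu$, let $I$ be the interior of $\operatorname{conv}\operatorname{supp}\nu$. We call $(\mu,\nu)$ *irreducible* if some one-step martingale coupling $\hat\pi$ satisfies $\overline{\operatorname{conv}}\operatorname{supp}\hat\pi_x=\bar I$ for $\mu$-a.e. $x$; compare [DT]. This always holds when $\mu$ is a Dirac mass.

For $d=1$ we use the usual formulation from [BNT, HS]: with $u_\mu(x)=\int|x-y|\,\mu(dy)$, the set $\{u_\mu<u_\nu\}$ is an interval of full $\mu$-measure. That interval is $I$, and $\hat\pi$ then denotes any martingale coupling. In all cases $\mu(I)=1$.

A *position* consists of a Borel convex set $J$ with $I\subset J\subset\bar I$ and $\nu(J)=1$, and Borel functions $\varphi,\psi:J\to\mathbb R$ with $\varphi$ concave, $\psi$ convex and $\varphi+\psi\ge0$. It pays $\varphi(X_0)+\psi(X_T)$.

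Separate integrability of $\varphi$ and $\psi$ cannot be required [HS, Example 6.2]. For $d\ge2$, the generalized integral of [BNT] can depend on the coupling [BHP]. We therefore price by approximation:
$$p(\varphi,\psi)=\inf\ \liminf_k\,\big(\mu(\varphi_k)+\nu(\psi_k)\big).$$
The infimum is over sequences of Lipschitz functions on $\mathbb R^d$, with $\varphi_k$ concave, $\psi_k$ convex and $\varphi_k+\psi_k\ge0$, such that $\varphi_k\to\varphi$ in $\mu$-measure and $\psi_k\to\psi$ in $\nu$-measure.

Let $F(y)$ be the smallest face of $J$ containing $y$, and let $\sigma=\inf\{t:A_t>0\}$. We hedge on all paths satisfying
$$X_0\in I,\qquad X_\sigma,X_T\in J,\qquad X_u\in\overline{F(X_\sigma)}\ \text{ for all }u\ge\sigma.\tag{1}$$
For $d=1$ these include all the paths used in [HS].

**Theorem 1.** *Let $(\mu,\nu)$ be irreducible on $\mathbb R^d$, let $f:\mathbb R^d\to[0,\infty]$ be Borel, and let $\mathcal A$ contain an interior process. Assume one of the following:*

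- *(a) $\mathcal A$ contains a strictly interior process;*
- *(b) $\nu(\partial I)=0$, or $f$ is lower semicontinuous at the points of $\partial I$;*
- *(c) $A_t>0$ on $\Omega$ for all $t>0$ and all $A\in\mathcal A$.*

*Put $g=f$ in cases (a) and (b), and $g=f1_I$ in case (c). Then $S:=S(f,\mathcal A)=\tilde S(g)$.*

*If $S<\infty$, there is a superhedge $(\varphi,\psi,H)$ of price $S$, with $H$ of finite variation on every path. Condition (1) holds almost surely under each $P\in\mathcal M$. On every path satisfying (1),*
$$H_t=(1-A_t)\varphi'(X_0)-\int_{[0,t]}\psi'(Y_u)\,dA_u,\qquad \varphi(X_0)+\psi(X_T)+H\bullet X\ge f(Y_T).$$
*Here $\varphi'$ is a supergradient and $\psi'(y)$ is a subgradient relative to $F(y)$.*

*If $d=1$, then $S=\mu(\varphi)+\nu(\psi)$ in the generalized sense of [BNT, HS]. If $\operatorname{supp}\mu$ is a compact subset of $I$, this holds with ordinary finite integrals.*

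For $d=1$ this contains [HS, Theorem 3.9] and answers the open question. The key change is to evaluate $\psi'$ at the running average $Y_u$ instead of the spot $X_u$. Every nonempty set of deterministic interior processes satisfies (a) or (c). In particular, the Asian option with Borel payoff $f$ has price $\tilde S(f1_I)$. Section 3.4 shows that (a)–(c) cannot simply be dropped.

### 1.3 Any number of marginals

Let $d=1$ and $0=T_0<\dots<T_n=T$, and prescribe $X_{T_k}\sim\mu_k$. No irreducibility is assumed.

We recall the decomposition of [BJ]. Let $I_{kj}$ be the components of $\{u_{\mu_{k-1}}<u_{\mu_k}\}$, and let $\mu_{kj}=\mu_{k-1}|_{I_{kj}}$. There are measures $\nu_{kj}\le\mu_k$ such that $(\mu_{kj},\nu_{kj})$ is irreducible with interval $I_{kj}$. Every martingale coupling of $\mu_{k-1}$ and $\mu_k$ sends $\mu_{kj}$ to $\nu_{kj}$ and leaves the remaining mass in place. Let $J_{kj}$ be $I_{kj}$ together with those endpoints that are atoms of $\nu_{kj}$.

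A *static position* $G$ consists of Borel functions $g_k:\mathbb R\to[0,\infty]$ and convex functions $\psi_{kj}:J_{kj}\to\mathbb R$. It pays $G=g_0(X_0)+\sum_{k=1}^n c_k(X_{T_{k-1}},X_{T_k})$, where
$$c_k(x,z)=\begin{cases}g_k(z)+\psi_{kj}(z)-\psi_{kj}(x),&x\in I_{kj},\ z\in J_{kj},\\ g_k(z),&z=x\notin\bigcup_jI_{kj},\\ +\infty,&\text{otherwise.}\end{cases}$$
Its price is
$$p(G)=\sum_k\mu_k(g_k)+\sum_{k,j}\int\big(\pi^k_x(\psi_{kj})-\psi_{kj}(x)\big)\,\mu_{kj}(dx).$$
Here $\pi^k$ is any martingale coupling of $\mu_{k-1}$ and $\mu_k$; the choice is irrelevant [BNT, Lemma 4.1]. If $p(G)<\infty$, then $G<\infty$ almost surely under every $P\in\mathcal M$.

These are portfolios of European options. Indeed, affine changes of $\psi_{kj}$ can be absorbed in $H$, so $\psi_{kj}$ may be taken to vanish on $J_{kj}\setminus I_{kj}$. For each $k$, the $\psi_{kj}$ then glue to a single function.

**Theorem 2.** *Let $\lambda$ be a finite measure on $[0,T]$, and let $\Phi:\Omega\to[0,\infty)$ satisfy*
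$$|\Phi(\omega)-\Phi(\omega')|\le\|\omega-\omega'\|_\lambda:=\int|\omega-\omega'|\,d\lambda .$$
*There is a superhedge $(G,H)$ of price $\sup_{P\in\mathcal M}E^P\Phi$ such that $G+H\bullet X\ge\Phi$ on every path, and $|dH|\le\lambda$ on each interval $(T_{k-1},T_k)$.*

This covers $f(\int X\,dA)$ for Lipschitz $f\ge0$ and every deterministic $A$, interior or not. It also covers floating-strike Asian options, which [HS] excludes.

**Theorem 3.** *Let $f:\mathbb R\to[0,\infty]$ be Borel. Suppose that $S=\sup_{P\in\mathcal M}\sup_\tau E^Pf(X_\tau)$ is finite, where $\tau$ ranges over the $[0,T]$-valued stopping times of the raw filtration. Then there is a superhedge of price $S$ that trades only at $T_0,\dots,T_{n-1}$ and at the exercise time.*

I do not treat reducible marginals for $d\ge2$, or non-Lipschitz Asian payoffs with more than two marginals.

**Credit for methods.** The reduction to $\tilde S$ is from [HS]. Static duality through Komlós's lemma and capacitability follows [K, BNT]. The use of irreducibility to bound convex potentials follows [BNT, DT, BBST]. Lemma 8 is a continuous-time form of the anytime online-to-batch inequality [C]. The minimax step in Lemma 12 is related to the equivalence of martingale and regret inequalities [RS].

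## 2. Tools

We use Komlós's lemma in the following form: an $L^1$-bounded sequence has convex combinations of its tails that converge a.e. to a finite limit. The next two lemmas are standard.

**Lemma 4.** *Let $Q$ be a real, monotone, sublinear functional on the continuous functions of linear growth on a closed subset of Euclidean space. Assume $Q((|x|-R)^+)\to0$ as $R\to\infty$. For every such function $\phi$ there is a finite measure $\rho$ with $\rho(\cdot)\le Q(\cdot)$ and $\rho(\phi)=Q(\phi)$.*

*Proof.* Hahn–Banach gives a linear functional $\rho\le Q$ with $\rho(\phi)=Q(\phi)$. It is positive because $Q$ is monotone. Let $\phi_k\downarrow0$. By Dini's theorem, $\phi_k\le\varepsilon+c(|x|-R)^+$ for large $k$, with $c$ independent of $\varepsilon>0$ and $R\ge1$. So $\rho(\phi_k)\to0$, and the Daniell–Stone theorem applies. ∎

**Lemma 5.** *Let $s(g)=\sup_\theta\theta(g)$, over a weakly compact set of probability measures on $\mathbb R^d$. Let $\iota$ be a monotone $[0,\infty]$-valued functional on all $g:\mathbb R^d\to[0,\infty]$, continuous along increasing sequences. If $s\le\iota$ on Borel functions and $\iota\le s$ on bounded continuous functions, then $s=\iota$ on Borel functions.*

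*Proof.* By compactness, $s$ is continuous along decreasing sequences of bounded upper semicontinuous functions. Approximation from above gives $s=\iota$ on such functions. Thus $\iota$ is a capacity. By Choquet's theorem [K, Proposition 2.11], for Borel $g$ the value $\iota(g)$ is the supremum of $\iota(u)=s(u)$ over bounded upper semicontinuous $u\le g$. ∎

**Faces.** For a Borel convex set $J$ and $y\in J$, let
$$L(y)=\{v:y\pm v/k\in J\text{ for some }k\in\mathbb N\}.$$
This is a linear space, and $F(y)=J\cap(y+L(y))$. We have $y\in\operatorname{ri}F(y)$, and $F(z)=F(y)$ for $z\in\operatorname{ri}F(y)$. We use the following fact repeatedly.

**(B)** If an integrable law $\rho$ is concentrated on $J$, then its barycenter $y$ lies in $J$ and $\rho(F(y))=1$.

It holds because $y\in\operatorname{ri}\operatorname{conv}(J\cap\operatorname{supp}\rho)$.

Let $\psi:J\to\mathbb R$ be Borel and convex, and set $\psi=\infty$ off $J$. There is a Borel choice of a subgradient $\psi'(y)\in L(y)$ of $\psi|_{F(y)}$ at $y$. To see this, recall that a Borel set with $\sigma$-compact sections has a Borel projection and a Borel selection [Ke, Theorem 18.18]. Applied to the graph of $L$, this shows that $y\mapsto\operatorname{dist}(r,L(y))$ is Borel for each $r$. Hence so is the orthogonal projection $\Pi_y$ onto $L(y)$. Now select $q\in L(y)$ with
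$$\psi(y+\Pi_yr)\ge\psi(y)+q\cdot\Pi_yr\quad\text{for all }r\in\mathbb Q^d.$$
The resulting $\psi'$ is locally bounded on the relative interior of each face. Together with (B), it gives Jensen's inequality for $\psi$.

**Lemma 6.** *Let $(\mu,\nu)$ be irreducible with barycenter $m$. For a Borel convex $\psi:J\to\mathbb R$, with $J$ as in a position, put $D(\psi)=\int(\hat\pi_x(\psi)-\psi(x))\,\mu(dx)$. There are constants $c_K$, for compact $K\subset I$, and a finite measure $\nu'$ equivalent to $\nu$, all independent of $\psi$, such that:*

1. *Any two subgradients of $\psi$ at points of $K$ differ by at most $c_KD(\psi)$.*
2. *If $\psi\ge0=\psi(m)$, then $\nu'(\psi)\le2D(\psi)$.*

*Proof.* For $d=1$, part 1 follows from $D(\psi)\ge\frac12\int_I(u_\nu-u_\mu)\,d\psi''$ [BNT, Lemma 4.1].

In general, take a closed $r$-neighbourhood $K^r\subset I$ of $K$. By lower semicontinuity and compactness, for $\mu$-a.e. $x$,
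$$\delta(x):=\inf\big\{\hat\pi_x(\{y:v\cdot(y-z)>0\}):z\in K^r,\ |v|=1\big\}>0 .$$
Let $b_x\ge0$ be $\psi$ minus a tangent at $x$. For $z\in K^r$ we have $b_x\ge b_x(z)$ on one of these half-spaces. Hence $\delta(x)\sup_{K^r}b_x\le\hat\pi_x(b_x)$. For subgradients $q,q'$ at points of $K$, this gives
$$\tfrac r2\,\delta(x)\,|q-q'|\le\hat\pi_x(\psi)-\psi(x).$$
Taking outer integrals proves part 1.

If $\psi\ge0=\psi(m)$, part 1 gives $\psi(x)\le b(x)D(\psi)$ on $I$, for a fixed finite Borel function $b\ge0$. Take $\nu'=\int(1+b(x))^{-1}\hat\pi_x\,\mu(dx)$. ∎

## 3. Proof of Theorem 1

### 3.1 Static duality

By its definition, $p$ is convex and lower semicontinuous for convergence in measure. It is unchanged when an affine function is moved from $\psi$ to $\varphi$.

We claim that for every one-step martingale coupling $\pi$ of $\mu$ and $\nu$,
$$p_\pi:=\int\big(\varphi(x)+\pi_x(\psi)\big)\,\mu(dx)\le p(\varphi,\psi).\tag{2}$$
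Take an approximating sequence, and pass to a subsequence that realizes the lower limit and converges a.e. The convex function $\sup_k\psi_k$ is finite $\nu$-a.e., so it is locally bounded on $I$. At a point of $I$ where $\varphi_k$ converges, $\psi_k\ge-\varphi_k$ is bounded below. The subgradients at that point are therefore bounded, and $\psi_k\ge-c(1+|\cdot|)$ for all $k$. Since $\varphi_k(x)+\pi_x(\psi_k)\ge0$, two applications of Fatou's lemma give (2).

**Proposition 7.** *For Borel $g:\mathbb R^d\to[0,\infty]$, $\tilde S(g)$ equals*
$$\iota(g):=\inf\{p(\varphi,\psi):\varphi+\psi\ge g\text{ on }J\}.$$
*If finite, the infimum is attained by a position with $\psi\ge0$.*

*Proof.* The set $\Theta$ is weakly compact. We check the hypotheses of Lemma 5.

*Weak duality.* For $\theta\in\Theta$, Strassen's theorem gives a martingale $(\xi,\eta,Z)$ with marginals $\mu,\theta,\nu$. By (B), $\eta\in J$. Jensen's inequality gives
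$$E[(\varphi+\psi)(\eta)\mid\xi]\le\varphi(\xi)+E[\psi(Z)\mid\xi].$$
So $\theta(g)\le p(\varphi,\psi)$ by (2).

*Continuous payoffs.* Let $Q(\phi)$ be the infimum of $\mu(\varphi)+\nu(\psi)$ over Lipschitz concave $\varphi$ and Lipschitz convex $\psi$ with $\varphi+\psi\ge\phi$ on $\mathbb R^d$. Then $Q(\phi)\ge\mu(\phi)$, and Lemma 4 applies. Testing with concave and convex functions shows that any measure $\rho\le Q$ lies in $\Theta$. Hence $\iota(g)\le Q(g)\le\tilde S(g)$ for bounded continuous $g\ge0$.

*Increasing limits.* Let $g_k\uparrow g$ be arbitrary nonnegative functions. Let $\varphi_k+\psi_k\ge g_k$ on $J_k$, with prices tending to $c<\infty$. Normalize so that $\psi_k\ge0=\psi_k(m)$. By (2), both $\mu(\varphi_k+\psi_k)$ and $D(\psi_k)$ are bounded. By Lemma 6, $(\psi_k)$ is bounded locally on $I$ and in $L^1(\nu')$.

Fix a compact $K\subset I$ with $\mu(K)>0$. There are $x_k\in K$ with $\sup_k\varphi_k(x_k)<\infty$. Since $\varphi_k\ge-\psi_k$, the supergradients of $\varphi_k$ at $x_k$ are bounded. Hence $\varphi_k\le c'(1+|\cdot|)$ on $J_k$, and $(\varphi_k)$ is locally bounded on $I$.

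Pass to a subsequence along which both sequences converge on $I$. Then pass to convex combinations of tails for which $\psi_k$ has a finite limit $\nu$-a.e. On $\bigcap_kJ_k$ put
$$\psi=\limsup_k\psi_k,\qquad\varphi=\liminf_k\varphi_k,\qquad J=\{\psi<\infty\}.$$
This is a position with $\varphi+\psi\ge g$ on $J$. Its price is at most $c$, by convexity and lower semicontinuity of $p$. So $\iota$ is continuous along increasing sequences. Taking $g_k=g$ gives attainment. ∎

### 3.2 The running-average hedge

Fix a position with $\psi\ge0$ and finite price. Let $\Gamma_t$ be the event that $A_t>0$, $X_\sigma\in J$, and $X_u\in\overline{F(X_\sigma)}$ for all $u\in[\sigma,t]$. Define
$$h_t=1_{\Gamma_t}\psi'(Y_t),\qquad H_t=(1-A_t)\varphi'(X_0)-\int_{[0,t]}h\,dA,$$
with $\varphi'=0$ off $I$.

The relation $z\in\overline{F(y)}$ is Borel: it says that $z-y\in L(y)$ and $z+(y-z)/k\in J$ for all $k$. By right-continuity it need only be checked at countably many $u$. So $h$ is a progressively measurable function of $(X,A)$.

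**Lemma 8.** *On every path, $h$ is bounded, so $H$ has finite variation. On $\Gamma_t$ we have $Y_t\in\operatorname{ri}F(X_\sigma)$ and*
$$A_t\psi(Y_t)\le A_t\psi(z)-\int_{[0,t]}h_u\cdot(z-X_u)\,dA_u\qquad\text{for all }z\in F(X_\sigma).\tag{3}$$

*Proof.* Write $F=F(X_\sigma)$. If $\Gamma_t$ holds for no $t>\sigma$, all claims are immediate.

Otherwise, right-continuity gives $s>\sigma$ such that $X$ stays in a compact convex set $K\subset\operatorname{ri}F$ on $[\sigma,s]$. Note that $A_s>0$. Whenever $\Gamma_t$ holds,
$$Y_t=\beta y+(1-\beta)y',\qquad \beta\in[A_s,1],\quad y\in K,\quad y'\in\bar F,\quad |y'|\le\sup|X|.$$
Such points form a compact subset of $\operatorname{ri}F$, on which $\psi$ and $\psi'$ are bounded.

Now fix $t$ for which $\Gamma_t$ holds. For $u\le t$ with $A_u>0$, let
$$\ell_u(x)=\psi(Y_u)+h_u\cdot(x-Y_u),\qquad N_u=A_u\psi(Y_u)=\int_{[0,u]}\ell_u(X_v)\,dA_v.$$
Set $N_u=0$ when $A_u=0$, including for $u<0$. Since $\ell_u\le\psi$ on $F$, we have $N_r\ge\int_{[0,r]}\ell_u(X_v)\,dA_v$. Hence, for $r<u$,
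$$N_u-N_r\le\int_{(r,u]}\ell_u(X_v)\,dA_v.\tag{4}$$
If $A_r=0$, this is an equality. If $A_r>0$, the reverse inequality holds with $\ell_r$ in place of $\ell_u$. Thus $|N_u-N_r|\le c(A_u-A_r)$, and $dN\ll dA$.

On the line, Lebesgue's differentiation theorem holds for every finite measure along the intervals $(r,u]$, $r\uparrow u$. Applied to (4), it gives, for $dA$-a.e. $u$,
$$\frac{dN}{dA}(u)\le\ell_u(X_u)\le\psi(z)-h_u\cdot(z-X_u).$$
Integrating proves (3). ∎

**The pathwise inequality.** The terminal value of the hedge is
$$W=\varphi(X_0)+\varphi'(X_0)\cdot(Y_T-X_0)+\psi(X_T)+M_T,$$
where $M_t=-\int_{[0,t]}h_u\cdot(X_t-X_u)\,dA_u$. Under (1) we have $X_T\in F(X_\sigma)$. So concavity of $\varphi$ and (3) give
$$W\ge(\varphi+\psi)(Y_T)\ge0.\tag{5}$$

**Condition (1) holds almost surely.** Fix $P\in\mathcal M$ and use the usual augmentation, in which $\sigma$ is a stopping time. Apply (B) to the conditional law of $X_T$ at time $\sigma$. This gives $X_\sigma\in J$ and $X_T\in F(X_\sigma)$. Apply (B) again at time $u\vee\sigma$, to the convex set $F(X_\sigma)$. This gives $X_{u\vee\sigma}\in F(X_\sigma)$ for rational $u$. Right-continuity yields (1).

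**The expectation bound.** Let $\pi$ be the law of $(X_0,X_T)$, and let
$$B_k=\{|\varphi(X_0)|+|\varphi'(X_0)|+|h_0|+\pi_{X_0}(\psi)\le k\}.$$
By (2), these $\mathcal F_0$-events increase to a set of probability one. The process $1_{B_k}M$ is a local martingale, being the integral of a locally bounded predictable process against $X$.

For fixed $t$ we have $X_t\in J$ a.s., by (B). So (3) and $\psi\ge0$ give
$$M_t\ge-\psi(X_t)\ge-E[\psi(X_T)\mid\mathcal F_t].$$
By right-continuity, $1_{B_k}M$ is bounded below by a uniformly integrable martingale. It is therefore a supermartingale.

Next, $Y_T=\int_0^1X_{\tau_a}\,da$ with $\tau_a=\inf\{t:A_t\ge a\}$. So $E[Y_T\mid\mathcal F_0]=X_0$ by optional sampling. It follows that $E[W1_{B_k}]\le p_\pi$, and monotone convergence gives
$$E^PW\le p_\pi\le p(\varphi,\psi).\tag{6}$$

### 3.3 Reaching a prescribed average

For Borel $f$, weak approximation of the law of $Y_T$ is not enough. We overshoot slightly, so that the average hits its target exactly with high probability.

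**Proposition 9.** *If $A$ is interior, then $S(f,\{A\})\ge\tilde S(f1_I)$. If in addition $A$ is strictly interior or (b) holds, then $S(f,\{A\})\ge\tilde S(f)$.*

*Proof.* Let $(\xi,\eta)$ be a martingale pair with $\xi\sim\mu$ and $\eta\sim\theta\in\Theta$. Extend it to a martingale $(\xi,\eta,Z)$ with $Z\sim\nu$. Consider the model equal to $\xi$ on $[0,s)$, to $\eta$ on $[s,T)$, and to $Z$ at $T$. Its law is in $\mathcal M$, and
$$Y_T=\xi+(1-a_s(\xi))(\eta-\xi).\tag{7}$$
Here $a_s(x)$ is $A_{s-}$ evaluated on the constant path $x$, so $a_s(x)\downarrow0$ as $s\downarrow0$. If $A$ is strictly interior, then $a_s\equiv0$ for small $s$, and we are done.

*Step 1: reduction to $\theta(I)=1$.* Let $\beta$ be an independent Bernoulli variable with mean $1-\varepsilon$. Put $\zeta=\beta$ on $\{\eta\in I\}$ and $\zeta=1-\varepsilon$ otherwise. Then $\eta_\varepsilon=\xi+\zeta(\eta-\xi)$ takes values in $I$.

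Since $E[\zeta\mid\xi,\eta]=1-\varepsilon$, we have $E[\eta_\varepsilon\mid\xi]=\xi$, and the law of $\eta_\varepsilon$ is below $\varepsilon\mu+(1-\varepsilon)\theta$ in convex order. So this law lies in $\Theta$. Moreover $\liminf_{\varepsilon\to0}Ef(\eta_\varepsilon)\ge\theta(f1_I)$.

If $f$ is lower semicontinuous at the points of $\partial I$, Fatou's lemma improves this bound to $\theta(f)$. If $\nu(\partial I)=0$, then $\theta(I)=1$ by (B). It therefore suffices to prove $S(f,\{A\})\ge\theta(f)$ when $\theta(I)=1$.

*Step 2: localization.* Fix $\varepsilon\in(0,1)$ and a compact $K$ with $K^r\subset I$. Take compact sets $K_j\uparrow I$ containing $K^r$. Then
$$e_j(x)=E[(\eta-x)1_{\{\eta\in K_j\}}\mid\xi=x]$$
tends to $0$ a.e. and in $L^1(\mu)$. For $\delta\in(0,\frac12)$, put
$$B=\{x\in K:|e_j(x)|\le\varepsilon r,\ a_s(x)\le\delta\},$$
$$\Delta=1_B(\xi)\Big[\beta1_{\{\eta\in K_j\}}(\eta-\xi)-(1-\beta)\tfrac{1-\varepsilon}{\varepsilon}\,e_j(\xi)\Big].$$
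Then $E[\Delta\mid\xi]=0$.

Let $\chi$ be Lipschitz and convex. Write $D=\nu(\chi)-\mu(\chi)$ and $b(x,y)=\chi(y)-\chi(x)-\chi'(x)\cdot(y-x)\ge0$. We have $Eb(\xi,\eta)\le D$. By Lemma 6,
$$Eb(\xi,\xi+\Delta)\le\big(1-\varepsilon+c_{K^r}E|e_j(\xi)|\big)D\le(1-\varepsilon/2)D$$
for large $j$, uniformly in $\chi$, $\delta$ and $s$.

*Step 3: overshooting.* Put $\eta'=\xi+\Delta/(1-a_s(\xi))$ on $\{\xi\in B\}$, and $\eta'=\xi$ elsewhere. Then $|\eta'-\xi-\Delta|\le2\delta\operatorname{diam}K_j$. Apply Lemma 6 on a compact neighbourhood of $K_j$ in $I$. For small $\delta$, independently of $\chi$ and $s$, we get $Eb(\xi,\eta')\le D$.

Since $E[\eta'\mid\xi]=\xi$, this says $E\chi(\eta')\le\nu(\chi)$. So the law of $\eta'$ lies in $\Theta$. Using $\eta'$ in (7) gives $Y_T=\xi+\Delta$. Hence
$$S(f,\{A\})\ge(1-\varepsilon)\,E\big[f(\eta)1_{\{\xi\in B,\ \eta\in K_j\}}\big].$$
Let $s\downarrow0$, $j\to\infty$, $K\uparrow I$ and $\varepsilon\downarrow0$, in this order, and use Fatou's lemma. ∎

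### 3.4 Conclusion

Proposition 9 gives $S\ge\tilde S(g)$. If $\tilde S(g)<\infty$, take the optimal position from Proposition 7. In case (c) we have $\sigma=0$, so $Y_T\in I$ under (1), by Lemma 8. Thus $g(Y_T)=f(Y_T)$ under (1) in all cases. By (5) and (6), we have a superhedge of price $\tilde S(g)$. Hence
$$S=\sup_\pi p_\pi=p(\varphi,\psi)=\tilde S(g).$$

If $d=1$, then $p_\pi=\mu(\varphi+\psi)+D(\psi)$ for every $\pi$. This is the generalized integral with concave moderator $-\psi$ [HS, Lemma 2.4 and Definition 2.5]. If $\operatorname{supp}\mu$ is compact in $I$, then $\varphi$ is bounded on it, and $p_\pi=\mu(\varphi)+\nu(\psi)$ with finite integrals. This proves Theorem 1. ∎

**Some hypothesis like (a)–(c) is needed.** Let $\mu$ and $\nu$ be uniform on $\{\pm\frac12\}$ and $\{\pm1\}$, and let $f=1_{\{|x|\ge1\}}$. Define interior processes by $A^\pm_t=1_{\{t\ge T/2\}}$ if $\pm X_0>0$, and $A^\pm_t=t/T$ otherwise. The time average never reaches $\pm1$, so $S(f,\{A^+,A^-\})=\frac12$.

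Now take the model with a single jump, at $T/4$. For either starting point $x$, one of $A^\pm$ pays $1$ surely, and gains have conditional mean zero. So every superhedge has $\varphi(x)+\pi_x(\psi)\ge1$ for both $x$, and it costs at least $1$.

## 4. Static positions for several marginals

From now on we are in the setting of Section 1.3.

A *finite martingale* is a martingale $(M_t)_{t\in[0,T]}$ on a finite filtered probability space without null points. The filtration need not be right-continuous, so the paths are step functions that need not be càdlàg. The class is closed under mixing, pasting, and replacing $M$ by its mean on an initial interval. We write $G(M)$ for the static payoff along $M$.

**Lemma 10.**

1. *Let $\phi_0,\dots,\phi_n$ be Lipschitz, with $E\sum_k\phi_k(M_{T_k})\ge0$ for all finite martingales. Then some static position satisfies $G\ge\sum_k\phi_k(X_{T_k})$ and $p(G)=\sum_k\mu_k(\phi_k)$.*
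2. *If $\limsup_m p(G^m)\le c<\infty$, there is $G$ with $p(G)\le c$ and $EG(M)\ge\liminf_mEG^m(M)$ for all finite martingales.*

*Proof.* 1. Let $\psi_k(x)$ be the infimum of $E\sum_{l\ge k}\phi_l(M_{T_l})$ over finite martingales equal to $x$ on $[0,T_{k-1}]$, and let $\psi_{n+1}=0$. Then $\psi_k$ is convex by mixing, and
$$-\sum_{l<k}\phi_l\le\psi_k\le\phi_k+\psi_{k+1}.$$
Take $g_0=\phi_0+\psi_1$, $g_k=\phi_k+\psi_{k+1}-\psi_k$, and $\psi_{kj}=\psi_k|_{J_{kj}}$. The sum telescopes.

2. Subtracting an affine function from $\psi^m_{kj}$ changes neither $p(G^m)$ nor $EG^m(M)$. So we may normalize as in Lemma 6. That lemma bounds $(\psi^m_{kj})_m$ locally on $I_{kj}$, and at the endpoints in $J_{kj}$, since these are atoms. Along a diagonal subsequence, $\psi_{kj}^m\to\psi_{kj}$ pointwise on every $J_{kj}$.

Pass to convex combinations of tails for which each $g_k^m$ converges $\mu_k$-a.e., and set $g_k=\limsup_mg_k^m$. Fatou's lemma gives $p(G)\le c$. The last claim holds because $EG^m(M)$ is a finite sum. ∎

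We also need a routine variant of discrete-time duality. Fix indices $0=i_0<\dots<i_n=N$. On $\mathbb R^{N+1}\times\{0,\dots,N\}$, with coordinates $(Z,\kappa)$, let $\mathcal G_i=\sigma(Z_0,\dots,Z_i,\kappa\wedge(i+1))$. Let $\mathcal R$ be the set of laws under which $Z$ is a $(\mathcal G_i)$-martingale and $Z_{i_k}\sim\mu_k$. It is nonempty, and weakly compact by uniform integrability.

**Lemma 11.** *For continuous $\phi$ of linear growth, $\max_{\rho\in\mathcal R}\rho(\phi)=\inf\sum_k\mu_k(\phi_k)$. The infimum is over Lipschitz $\phi_k$ such that, for some bounded $\mathcal G_i$-measurable $h_i$,*
$$\sum_k\phi_k(Z_{i_k})+\sum_ih_i(Z_{i+1}-Z_i)\ge\phi .$$

*Proof.* Call the infimum $Q(\phi)$. It dominates $\rho(\phi)$ for all $\rho\in\mathcal R$. For Lipschitz convex $\chi$ we have $\chi(Z_i)\le\chi(Z_N)-\chi'(Z_i)(Z_N-Z_i)$, so $Q(\chi(Z_i))\le\mu_n(\chi)$. Thus Lemma 4 applies. Test the resulting measure against $\pm\phi_k(Z_{i_k})$, and against $\pm h_i(Z_{i+1}-Z_i)$ with $h_i$ continuous. This shows that it lies in $\mathcal R$. ∎

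Now fix $G$ with $p(G)<\infty$. Set $\psi_{kj}=\infty$ off $J_{kj}$, and write
$$C_k(M)=\sum_{l>k}c_l(M_{T_{l-1}},M_{T_l}),\qquad\gamma_{kj}(M)=(g_k+\psi_{kj})(M_{T_k})+C_k(M).$$
We record two facts.

**(F) Finiteness.** Put $D_n=\{g_n<\infty\}$ and $D_{k-1}=\{g_{k-1}<\infty\}\cap(D_k\cup\bigcup_jI_{kj})$. Backward induction gives $\mu_k(D_k)=1$, and hence $\operatorname{conv}(D_k\cap J_{kj})=J_{kj}$. A second backward induction gives the following.

- Each $x\in D_k$ is the starting point at $T_k$ of a finite martingale with $C_k<\infty$.
- Each $x\in J_{kj}$ is the mean of a finite martingale with $\gamma_{kj}<\infty$.
- On $\{G<\infty\}$ we have $X_{T_k}\in D_k$ for all $k$.

**(E) Expectation.** Fix $P\in\mathcal M$. Let $W\ge0$ be the sum of $G$, a transform of $X$ along finitely many ordered stopping times, and an integrable variable of mean zero. Then $E^PW=p(G)$.

Indeed, subtract from each $\psi_{kj}$ its tangent at $X_{T_{k-1}}$. This writes $G$ as a nonnegative variable of mean $p(G)$ plus a martingale transform. The combined transform has an integrable negative part at the final time, so it is a martingale [JS, Theorems 1 and 2].

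Below, every supremum is restricted to finite martingales for which the subtracted term is finite. We write $W_k$ for $g_0+\sum_{l\le k}c_l$ plus the trading gain up to $T_k$.

## 5. Proof of Theorem 2

### 5.1 The static part

Extend $\Phi$ by continuity to $L^1(\lambda)$. Write $S=\sup_{\mathcal M}E^P\Phi$, which is finite, and $|\lambda|=\lambda([0,T])$.

Take a finite grid $(t_i)$ containing the $T_k$, with $\lambda_i:=\lambda((t_i,t_{i+1}))\le\delta$. For a finite martingale $M$, let $M^\delta$ be the càdlàg step path with the same grid values. Then
$$E\|M-M^\delta\|_\lambda\le\sum_i\lambda_iE|M_{t_{i+1}}-M_{t_i}|\le R\sqrt{\delta|\lambda|}+2|\lambda|\,E(|M_T|-R)^+.$$
For the second inequality, truncate $M_T$ at $\pm R$. Apply Cauchy–Schwarz and orthogonality of increments to the bounded part, and the triangle inequality to the rest.

Apply Lemma 11 to $\Phi$ evaluated on step paths over this grid. The maximum there is at most $S$. Add the error bound above to $\phi_n$, choosing first $R$ large and then $\delta$ small. We get Lipschitz $\phi_k$ with $\sum_k\mu_k(\phi_k)\le S+\varepsilon$ and $E\Phi(M)\le E\sum_k\phi_k(M_{T_k})$ for all $M$. Lemma 10 then gives $G$ with
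$$p(G)\le S,\qquad E\Phi(M)\le EG(M)\quad\text{for all finite martingales }M.\tag{8}$$

### 5.2 Tracking a concave function at bounded speed

The next lemma turns (8) into an exact pathwise hedge.

**Lemma 12.** *Let $s<e$, and let $\lambda'$ be the restriction of $\lambda$ to $(s,e)$. For $t\in[s,e]$, let $V_t(\omega,\cdot):\mathbb R\to[-\infty,\infty)$ be concave, not identically $-\infty$, and determined by $\omega|_{[0,t]}$. Assume that, for $t\le t'$,*
$$V_t(\omega,x)\le V_t(\omega',x)+\|\omega-\omega'\|_\lambda,\qquad V_{t'}(\omega,x)\le V_t(\omega,x)+\int_{(t,t']}|x-\omega_u|\,\lambda'(du).\tag{9}$$
*On an event in $\mathcal F_s$, let $q$ be an $\mathcal F_s$-measurable supergradient of $V_s(\omega,\cdot)$ at $\omega_s$. Then on this event there is an adapted càdlàg $H$ with $H_s=q$, $|dH|\le\lambda'$ on $(s,e]$, and*
$$V_e(\omega,\omega_e)\le V_s(\omega,\omega_s)+q(\omega_e-\omega_s)+\int_{(s,e)}(\omega_e-\omega_t)\,dH_t.\tag{10}$$

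*Proof.* Let $\Lambda_t=\lambda'((s,t])$ and $\bar a=\Lambda_e$. For $a\in[0,\bar a]$ put
$$t(a)=\min\{t\ge s:\Lambda_t\ge a\},\qquad y_a=\omega_{t(a)},$$
$$v_a(x)=V_{t(a)}(\omega,x)-(\Lambda_{t(a)}-a)|x-y_a|.$$
The last term accounts for the atoms of $\lambda'$. Each $v_a$ is concave, $v_0=V_s$, and $v_{\bar a}\ge V_e$. Moreover,
$$v_a(x)-\int_0^a|x-y_u|\,du=V_{t(a)}(\omega,x)-\int_{(s,t(a)]}|x-\omega|\,d\lambda'\tag{11}$$
is nonincreasing in $a$, by (9).

Let $w_a(z)=\sup_x(v_a(x)-zx)\in(-\infty,\infty]$. This is convex and lower semicontinuous in $z$. Changing $\omega$ to $\omega'$ changes it by at most $2\|\omega-\omega'\|_\lambda$. Call a $1$-Lipschitz curve $z:[a_0,a_1]\to\mathbb R$ *safe* if
$$N_a=w_a(z_a)+\int_{a_0}^ay_u\,dz_u$$
is finite and nonincreasing. Concatenations of safe curves are safe.

*Step 1: closedness.* Let $z^m$ be safe for $\omega^m$. Suppose that $z^m\to z$ uniformly, $\|\omega^m-\omega\|_\lambda\to0$, and $w_{a_0}(z_{a_0})<\infty$. Then $\dot z^m\to\dot z$ weak\* and $y^m\to y$ in $L^1$, so the integrals converge.

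A lower semicontinuous convex function on $\mathbb R$ is continuous on the closure of its domain, as a map into $(-\infty,\infty]$. Hence $N^m_a\to N_a$ for each $a$, and $z$ is safe. The same argument applies if finiteness and monotonicity are required only on a finite set containing $a_0$.

*Step 2: existence.* Let $w_a(z)<\infty$ and $b>a$. Let $h$ range over the weak\* compact unit ball of $L^\infty(a,b)$, and $x$ over $\{v_b>-\infty\}$. The Kneser–Fan minimax theorem and (11) give
$$\begin{aligned}\min_h\Big[w_b\Big(z+\int_a^bh\Big)+\int_a^bhy\Big]&=\min_h\sup_x\Big[v_b(x)-zx-\int_a^bh_u(x-y_u)\,du\Big]\\&=\sup_x\Big[v_b(x)-zx-\int_a^b|x-y_u|\,du\Big]\le w_a(z).\end{aligned}$$
Iterating, for each finite subset of $[a,\bar a]$ containing $a$, some $1$-Lipschitz curve from $(a,z)$ has $N$ finite and nonincreasing on that subset. By Step 1 and Arzelà–Ascoli, these curves form a compact set. The finite intersection property gives a safe curve on $[a,\bar a]$. In particular, every safe curve extends to time $\bar a$.

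*Step 3: a largest safe curve.* Let $z^1,z^2$ be safe on $[0,\bar a]$, both starting at $q$. Replace $z^1$ by $z^2$ on finitely many components of $\{z^2>z^1\}$. The result is safe, by concatenation. By Step 1, $z^1\vee z^2$ is safe.

The supremum $\bar z$ of all safe curves from $q$ is a uniform limit of finite maxima of such curves. So $\bar z$ is safe.

*Step 4: adaptedness.* By the extension property, $\bar z_a$ is the largest endpoint of a safe curve on $[0,a]$ starting at $q$. It therefore depends only on $q$ and $\omega|_{[0,t(a)]}$. By Step 1 and Arzelà–Ascoli, it is upper semicontinuous in $(\omega,q)$ on $\{w_0(q)<\infty\}$, for the seminorm $\|\cdot\|_\lambda$. It is thus Borel, because $L^1(\lambda)$ is separable. Since $t(\Lambda_t)\le t$, the process $H_t=\bar z_{\Lambda_t}$ is adapted.

Finally, $w_0(q)=V_s(\omega,\omega_s)-q\omega_s$ and $w_{\bar a}(\bar z_{\bar a})\ge V_e(\omega,\omega_e)-\bar z_{\bar a}\omega_e$. So $N_{\bar a}\le N_0$ gives (10). ∎

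### 5.3 The dynamic part

Take $G$ from (8). Let
$$U_k(\omega)=\sup_ME\big[\Phi(\omega1_{[0,T_k]}+M1_{(T_k,T]})-C_k(M)\big],$$
over finite martingales equal to $\omega_{T_k}$ on $[0,T_k]$. Then $U_n=\Phi$, and $U_0\le g_0(\omega_0)$ by (8). We construct $H$ period by period so that $U_k\le W_k$ on $\{G<\infty\}$. Write $s=T_{k-1}$ and $e=T_k$.

*Case 1: $\omega_s=x\notin\bigcup_jI_{kj}$.* Take $H_s=0$ and $dH_t=\operatorname{sgn}(x-\omega_t)\,\lambda(dt)$ on $(s,e)$. On $\{G<\infty\}$ we have $\omega_e=x$, so the gain is $\int_{(s,e)}|x-\omega|\,d\lambda$. Comparing with martingales that stay at $x$ until $e$ gives
$$U_k\le U_{k-1}+g_k(x)+\int_{(s,e)}|x-\omega|\,d\lambda\le W_k .$$

*Case 2: $\omega_s\in I_{kj}$.* With $R_t=[0,t]\setminus\{e\}$, define
$$V_t(\omega,x)=\sup_{M:\ EM_T=x}E\big[\Phi(\omega1_{R_t}+M1_{R_t^c})-\gamma_{kj}(M)\big],\qquad t\in[s,e].$$
This is concave in $x$ by mixing, and exceeds $-\infty$ on $J_{kj}$ by (F). The first inequality in (9) is clear. For the second, replace $M$ by $x$ on $R_{t'}$, which does not change $\gamma_{kj}(M)$. From the definitions, on $\{G<\infty\}$,
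$$V_s(\omega,\omega_s)=U_{k-1}(\omega)-\psi_{kj}(\omega_s),\qquad V_e(\omega,\omega_e)\ge U_k(\omega)-(g_k+\psi_{kj})(\omega_e).\tag{12}$$

Suppose $V_s=+\infty$ somewhere. By concavity and (9), $V_s=+\infty$ on $\Omega\times I_{kj}$. Since $U_{k-1}\le W_{k-1}<\infty$ on $\{G<\infty\}$, no such path has $\omega_s\in I_{kj}$. We set $H=0$ for this period and component.

Otherwise all $V_t<\infty$, by (9). Apply Lemma 12, with $q$ the right derivative of $V_s(\omega,\cdot)$ at $\omega_s$. Then (10) and (12) give $U_k\le W_k$.

Use these strategies on the intervals $[T_{k-1},T_k)$, and set $H_T=H_{T-}$. Then $G+H\bullet X\ge\Phi$ on every path.

Under $P\in\mathcal M$, each term $\int_{(s,e)}(X_e-X_t)\,dH_t$ is integrable, because $|dH|\le\lambda$. It has mean zero by optional projection. So (E) gives $E^P[G+H\bullet X]=p(G)$. Thus $(G,H)$ is a superhedge, and $p(G)=S$ by (8). ∎

## 6. Proof of Theorem 3

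For any $f:\mathbb R\to[0,\infty]$, let $\iota(f)$ be the infimum of $p(G)$ over static positions satisfying
$$Ef(M_\tau)\le EG(M)\quad\text{for all finite martingales }M\text{ and their stopping times }\tau.\tag{13}$$
By Lemma 10(2), $\iota$ is continuous along increasing sequences, and the infimum is attained when finite.

Take $\mathcal R$ with $N=2n$ and $i_k=2k$, and put $S'(f)=\sup_{\mathcal R}Ef(Z_\kappa)$.

**Step 1: $\iota\le S'$ for bounded continuous $f$.** Sample $M$ at the times $T_k$ and $(\tau\vee T_{k-1})\wedge T_k$. Let $\kappa$ be the first index whose sampling time equals $\tau$. This gives a $(\mathcal G_i)$-martingale $Z$ with $Z_\kappa=M_\tau$. Now apply Lemma 11 to $f(Z_\kappa)$, followed by Lemma 10(1).

**Step 2: $S'\le S$ for Borel $f$.** We encode the exercise decision in the price path. Fix a law in $\mathcal R$. Replace $\kappa$ by the first $i\ge\kappa$ with $P(Z_{i+1}\ne Z_i\mid\mathcal G_i)>0$, or by $2n$ if there is none. This is again a stopping time, and $Z_\kappa$ is unchanged.

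Choose times $t_i<t_i'<t_i''<t_{i+1}$ with $t_{2k}=T_k$. Let $\beta$ be an independent Bernoulli variable with mean $\varepsilon$. On $\{\kappa<2n\}$, define a signal $\zeta$. It equals $1_{\{Z_{\kappa+1}>Z_\kappa\}}$ if $\beta=1$, and an independent fair coin if $\beta=0$.

Reveal $\mathcal G_i$ at $t_i$, reveal $\zeta$ at $t'_\kappa$, and reveal $\beta$ at $t''_\kappa$. Let $X_t$ be the conditional expectation of $Z_{2n}$ in this filtration. Then $X_{t_i}=Z_i$, so the law of $X$ is in $\mathcal M$. On $\{\kappa=i\}$ with $i<2n$,
$$E[(Z_{i+1}-Z_i)1_{\{\zeta=1\}}\mid\mathcal G_i]=\varepsilon E[(Z_{i+1}-Z_i)^+\mid\mathcal G_i]>0,$$
and the corresponding expectation for $\zeta=0$ is its negative. Hence $X_{t_i'}\ne X_{t_i}$ exactly when $\kappa=i$.

Let $\tau=t_i''$ for the first $i$ with $X_{t_i'}\ne X_{t_i}$, and $\tau=T$ if there is none. This is a raw stopping time, and $X_\tau=Z_\kappa$ on $\{\beta=0\}$. So $S\ge(1-\varepsilon)Ef(Z_\kappa)$.

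**Step 3: every $G$ of finite price satisfying (13) is the static part of a superhedge.** Over finite martingales equal to $x$ on $[0,T_k]$ and stopping times $\tau\ge T_k$, define
$$B_k(x)=\sup E[-C_k(M)],\qquad U_k(x)=\sup E[f(M_\tau)-C_k(M)].$$
Then $B_n=0$, $U_n=f$ and $U_0\le g_0$.

Fix a component $(k,j)$. Over finite martingales equal to $x$ on $[0,T_{k-1}]$ and stopping times $\tau>T_{k-1}$, define
$$b(x)=\sup E[-\gamma_{kj}(M)],\qquad u(x)=\sup E[f(M_\tau)-\gamma_{kj}(M)].$$
Both are concave, by mixing immediately after $T_{k-1}$. Both exceed $-\infty$ on $J_{kj}$, by (F). On $I_{kj}$,
$$B_{k-1}=\psi_{kj}+b,\qquad U_{k-1}\ge\psi_{kj}+u.$$
Letting $M$ wait at $x$ gives $u\ge f+b$ on $J_{kj}$. On $J_{kj}\cap D_k$ it also gives
$$b+g_k+\psi_{kj}\ge B_k,\qquad u+g_k+\psi_{kj}\ge U_k.$$

In period $k$, let $x=X_{T_{k-1}}$. If $x\in I_{kj}$, hold $u'(x)$ shares before exercise, and $b'(X_{\tau\vee T_{k-1}})$ shares from exercise on. These are right derivatives, set to zero off $I_{kj}$ or where the function is infinite. If $x\notin\bigcup_jI_{kj}$, hold nothing.

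Consider a path with $G<\infty$ that has the following properties in each period.

- If $x\in I_{kj}$, it stays in $J_{kj}$ and is absorbed at the endpoints.
- If $x\notin\bigcup_jI_{kj}$, it is constant.

These paths have full measure under every $P\in\mathcal M$ (apply [HS, Lemma 3.5] to each component). On them $B_k(X_{T_k})>-\infty$, by (F). We claim that
$$W_k\ge U_k(X_{T_k})\ \text{ if }\tau\ge T_k,\qquad W_k\ge f(X_\tau)+B_k(X_{T_k})\ \text{ if }\tau<T_k.\tag{14}$$

This holds for $k=0$. For the induction step, put $z=X_{T_k}$ and $y=X_\tau$. First let $x\in I_{kj}$. Since $W_{k-1}<\infty$, the functions used in each case below are finite on $J_{kj}$. The quantity $W_k-(g_k+\psi_{kj})(z)$ is at least
$$\begin{aligned}&u(x)+u'(x)(z-x)\ge u(z),&&\text{if }\tau\ge T_k,\\&u(x)+u'(x)(y-x)+b'(y)(z-y)\ge f(y)+b(z),&&\text{if }T_{k-1}\le\tau<T_k,\\&f(y)+b(x)+b'(x)(z-x)\ge f(y)+b(z),&&\text{if }\tau<T_{k-1}.\end{aligned}$$
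In the middle case we used $u\ge f+b$, and that $z=y$ when $y$ is an endpoint. This gives (14).

If $x\notin\bigcup_jI_{kj}$, the path is constant during the period. Then (14) follows from the inequalities
$$U_{k-1}+g_k\ge\max(U_k,\,f+B_k),\qquad B_{k-1}+g_k\ge B_k$$
at $x$, which hold by letting $M$ wait.

For $k=n$, (14) gives $W_n\ge f(X_\tau)$, and (E) gives $E^PW_n=p(G)$. So we have a superhedge, and $S\le\iota(f)$.

**Conclusion.** Steps 2 and 3 give $S'\le S\le\iota$ on Borel functions. By Step 1 and Lemma 5, the three values agree. Step 3, applied to a minimizer of $\iota(f)$, gives the required superhedge. ∎

## References

- [ADOT] A. Aksamit, S. Deng, J. Obłój, X. Tan, *Robust pricing–hedging duality for American options in discrete time financial markets*, arXiv:1604.05517.
- [BBST] J. Backhoff-Veraguas, M. Beiglböck, W. Schachermayer, B. Tschiderer, *Existence of Bass martingales and the martingale Benamou–Brenier problem in $\mathbb R^d$*, arXiv:2306.11019.
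- [BHP] M. Beiglböck, M. Hasenbichler, G. Pammer, *Bass martingales need not stretch*, arXiv:2611.06758.
- [BJ] M. Beiglböck, N. Juillet, *On a problem of optimal transport under marginal martingale constraints*, Ann. Probab. 44 (2016).
- [BNT] M. Beiglböck, M. Nutz, N. Touzi, *Complete duality for martingale optimal transport on the line*, Ann. Probab. 45 (2017).
- [C] A. Cutkosky, *Anytime online-to-batch conversions, optimism, and acceleration*, arXiv:1903.00974.
- [CKPS] P. Cheridito, M. Kiiski, D. Prömel, H. M. Soner, *Martingale optimal transport duality*, Math. Ann. 379 (2021).
- [CLS] C. Che, T. Lim, Y. Sun, *Dual attainment in multi-period multi-asset martingale optimal transport and its computation*, arXiv:2602.02996.
- [DM] H. De March, *Quasi-sure duality for multi-dimensional martingale optimal transport*, arXiv:1805.01757.
- [DS] Y. Dolinsky, H. M. Soner, *Martingale optimal transport in the Skorokhod space*, arXiv:1404.1516.
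- [DT] H. De March, N. Touzi, *Irreducible convex paving for decomposition of multidimensional martingale transport plans*, Ann. Probab. 47 (2019).
- [GTT] G. Guo, X. Tan, N. Touzi, *Tightness and duality of martingale transport on the Skorokhod space*, arXiv:1507.01125.
- [HN] D. Hobson, A. Neuberger, *On the value of being American*, arXiv:1604.02269.
- [HS] S. Herrmann, F. Stebegg, *Robust pricing and hedging around the globe*, Ann. Appl. Probab. 29 (2019); arXiv:1707.08545.
- [JS] J. Jacod, A. N. Shiryaev, *Local martingales and the fundamental asset pricing theorems in the discrete-time case*, Finance Stoch. 2 (1998).
- [K] H. G. Kellerer, *Duality theorems for marginal problems*, Z. Wahrsch. Verw. Gebiete 67 (1984).
- [Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- [LNST] B. Liang, M. Nutz, S. Sheng, V. Tissot-Daguette, *Bid–ask martingale optimal transport*, arXiv:2603.24605.
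- [NST] M. Nutz, F. Stebegg, X. Tan, *Multiperiod martingale transport*, arXiv:1703.10588.
- [RS] A. Rakhlin, K. Sridharan, *On equivalence of martingale tail bounds and deterministic regret inequalities*, COLT 2017.
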